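\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mc{\mathcal}
\def\mk{\mathfrak}
\def\wt{\widetilde}
\def\ve{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\begin{center}
{\LARGE Embeddings of symplectic groups, saturation,\\[2mm] and the components of tensor products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G=Sp_{2p_1}\times\dots\times Sp_{2p_d}$ be embedded block-diagonally in $\wt G=Sp_{2N}$, where $N=p_1+\dots+p_d$. We prove that this embedding is saturated: if $V(k\mu)\subset\wt V(k\wt\mu)$ for some $k\geq 1$, and $-1$ acts by the same sign on $V(\mu)$ and $\wt V(\wt\mu)$, then $V(\mu)\subset\wt V(\wt\mu)$.

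As a consequence we determine the irreducible components of every tensor product of irreducible $Sp_{2n}$-modules by linear inequalities and one parity condition. This holds in all ranks and for all highest weights, although the usual saturation property fails for $Sp_{2n}$. The inequalities are linear in $n$ and in the column lengths of the Young diagrams. The proof describes branching by piecewise linear paths and shows that a real path can be replaced by an integral one.
\end{abstract}

\section*{Introduction}

By the saturation theorem of Knutson and Tao \cite{KT}, the components of a tensor product of irreducible $GL_n$-modules are the lattice points of a polytope, namely the one cut out by Horn's inequalities. For the symplectic group the corresponding statement is false. In this paper we find the statement that replaces it. It comes from a saturation theorem for a different embedding.

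We first fix notation. Let $S=\{\pm1,\dots,\pm N\}$; its elements are called \emph{sites}. Let $H$ be a complex symplectic space with basis $(e_i)_{i\in S}$, in which $e_i$ pairs only with $e_{-i}$, and put $\wt G=Sp(H)$. The weight of $e_i$ is $\ve_i$, so $\ve_{-i}=-\ve_i$, and $\ve_1,\dots,\ve_N$ is the standard orthonormal basis of $\RR^N$. The roots are the vectors $\ve_j-\ve_i$ with $i\neq j$, and the Weyl group ${\mc W}$ consists of the signed permutations. For $y\in\RR^N$ and $I\subset S$ we write
$$
y_i=(y,\ve_i)\;,\qquad |y|=y_1+\dots+y_N\;,\qquad \langle I\rangle=\sum_{i\in I}\ve_i\;.
$$
For $y\in\ZZ^N$, let $\wt V(y)$ be the irreducible $\wt G$-module with extreme weight $y$, and let $v^y$ be a nonzero vector of that weight in it. Give every site one of the \emph{colours} $1,\dots,d$, with $i$ and $-i$ coloured alike, and let $2p_c$ be the number of sites of colour $c$. This defines a regular embedding
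$$
G=Sp_{2p_1}\times\dots\times Sp_{2p_d}\hookrightarrow\wt G\;.
$$
A dominant weight of $G$ is a sequence of partitions $\mu=(\mu^1,\dots,\mu^d)\in\ZZ^N$, and $V(\mu)$ is the corresponding irreducible module. Finally, $V_n(\lambda)$ is the irreducible $Sp_{2n}$-module with highest weight $\lambda$, and $\lambda'$ is the conjugate of the partition $\lambda$.

Tsanov \cite{Ts} studies the components of a restricted module which are detected by pullbacks in Borel-Weil-Bott cohomology, and reduces their description to a saturation problem for certain monoids. His two main classes of examples are regular and diagonal embeddings. In the first class only the highest component is cohomological, and in the second the cohomological components are certain PRV components. Here we ask for all the components, for a symplectic group.\\

\noindent{\bf Problem I}: {\it Describe the pairs $(\mu,\wt\mu)$ with $V(\mu)\subset\wt V(\wt\mu)$.}\\
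\noindent{\bf Problem II}: {\it Describe the components of $V_n(\lambda^1)\otimes\dots\otimes V_n(\lambda^d)$.}\\

The cone generated by the pairs in Problem I is polyhedral, and its inequalities are known \cite{BS}, \cite{Re}. The action of $-1$ forces $|\mu|+|\wt\mu|$ to be even. Our main result says that there is no other obstruction.

\begin{thmA}
Let $\mu$ and $\wt\mu$ be dominant weights of $G$ and $\wt G$ with $|\mu|+|\wt\mu|$ even. If $V(k\mu)\subset\wt V(k\wt\mu)$ for some $k\geq1$, then $V(\mu)\subset\wt V(\wt\mu)$.
\end{thmA}

Howe duality turns this into a solution of Problem II. Let $\lambda^{[k]}$ denote the partition obtained by repeating each part of $\lambda$ exactly $k$ times.

\begin{thmB}
Let $\lambda^1,\dots,\lambda^d,\nu$ be partitions with at most $n$ parts and with even total size. Choose $p_c\geq\lambda^c_1$ such that $N=\sum p_c\geq\nu_1$. The following are equivalent:

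{\rm (i)} $V_n(\nu)\subset V_n(\lambda^1)\otimes\dots\otimes V_n(\lambda^d)$.

{\rm (ii)} $V_{kn}(\nu^{[k]})\subset V_{kn}((\lambda^1)^{[k]})\otimes\dots\otimes V_{kn}((\lambda^d)^{[k]})$ for some $k\geq1$.

{\rm (iii)} There is a quaternionic skew-Hermitian $N\times N$ matrix with singular values $n-\nu'_j$, $1\le j\le N$, whose diagonal blocks, of sizes $p_1,\dots,p_d$, have singular values $n-(\lambda^c)'_j$, $1\le j\le p_c$.
\end{thmB}

Let us compare these theorems with earlier work. Kapovich and Millson \cite{KM06} solved Problem II for two factors and $n=2$. For general $n$, Belkale and Kumar \cite{BK} proved that $2$ is a saturation factor; Sam \cite{Sam} gave another proof. This decides the problem when all the weights are divisible by $2$. Min \cite{Min} proved saturation for Newell-Littlewood numbers, which settles two factors in the stable range, where the rank plays no role. His theorem is a special case of Theorem B, see Section \ref{Sec Stable}. Saturation for $Spin_{2n}$ is proved in the recent preprint \cite{OAI}. For non-diagonal embeddings, Pasquier and Ressayre \cite{PR} verified saturation in a number of examples.

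The outline of our rounding argument, and the word \emph{schedule}, are taken from \cite{OAI}. There, too, an area is maximized to obtain a path with linearly independent roots, the obstruction is a signed graph with two odd components, and a count of comparisons is set against an inequality for multiplicities in order to join them. Earlier forms of these ideas are the paths of \cite{Li} and \cite{KM08}, the largest lift of \cite{KT}, and the pairing of non-orientable loops in \cite{Min}. Two things are specific to the present paper. One is the path model itself, which comes from the ordinary Grassmannian of $H$. The other is Lemma \ref{Lem Bound}, which allows us to count in general position even when the weights are singular.

The text has three parts. Part 1 collects the results we quote. Part 2 contains the path model (Theorem \ref{Theo Model}) and the rounding theorem (Theorem \ref{Theo Round}), which together give Theorem A. Part 3 deduces Theorem B and treats some special cases.

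\section{Preliminaries}

\subsection{Branching, tensor products and Schubert varieties}\label{Sec Quoted}

Let $K\subset\wt K$ be the standard compact forms of $G\subset\wt G$. Then $\wt{\mk k}$ consists of the quaternionic skew-Hermitian $N\times N$ matrices, and ${\mk k}$ of the block-diagonal ones. Adjoint orbits are determined by singular values.

\begin{theorem}\label{Theo Moment}{\rm (Heckman \cite{He}; see also \cite{BS})}
Let $\mu,\wt\mu$ be dominant weights. We have $V(k\mu)\subset\wt V(k\wt\mu)$ for some $k\geq1$ if and only if there is $\xi\in\wt{\mk k}$ with singular values $\wt\mu$ whose diagonal blocks have singular values $\mu^1,\dots,\mu^d$.
\end{theorem}

The next statement is the reciprocity law of the skew duality between $Sp_{2n}$ and $Sp_{2N}$ on $\Lambda(\CC^{2n}\otimes\CC^N)$.

\begin{theorem}\label{Theo Howe}{\rm (Howe \cite{Ho}, \S3.8)}
Let $\lambda^1,\dots,\lambda^d,\nu$ have at most $n$ parts, with $\lambda^c_1\le p_c$ and $\nu_1\le N$. Put
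$$
\mu^c=(n-(\lambda^c)'_{p_c},\dots,n-(\lambda^c)'_1)\;,\qquad \wt\mu=(n-\nu'_N,\dots,n-\nu'_1)\;.
$$
The multiplicity of $V_n(\nu)$ in $\bigotimes_cV_n(\lambda^c)$ equals that of $V(\mu)$ in $\wt V(\wt\mu)$.
\end{theorem}

\begin{theorem}\label{Theo Kumar}{\rm (Kumar \cite{Ku}, Theorem 2.10)}
For $y,z\in\ZZ^N$, the submodule of $\wt V(y)\otimes\wt V(z)$ generated by $v^y\otimes v^z$ contains $\wt V(y+z)$.
\end{theorem}

\begin{theorem}\label{Theo BK}{\rm (Belkale-Kumar \cite{BK})}
If $V_n(k\nu)\subset\bigotimes_cV_n(k\lambda^c)$ for some $k\geq1$, then $V_n(2\nu)\subset\bigotimes_cV_n(2\lambda^c)$.
\end{theorem}

We also use Pieri's formula in the following form, see \cite{Se}, Chapter 1. Fix a total order on $S$. Let $\widehat B\subset GL(H)$ be the Borel subgroup which sends each $e_i$ into the span of the $e_j$ with $j$ equal to or above $i$. For $J\subset S$ put $e_J=\bigwedge_{j\in J}e_j$, and let $X_J$ be the closure of $\CC\widehat Be_J$, the cone over a Schubert variety. We have $X_J\subset X_I$ exactly when $J$ is obtained from $I$ by repeatedly replacing an element by a higher one. In $\CC[X_J]$, the ideal of the union of all $X_L\subsetneq X_J$ is generated by the Pl\"ucker coordinate $e_J^*$.

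\subsection{Roots and graphs}

To a list of roots $\beta_1,\dots,\beta_m$ we attach a graph with vertices $1,\dots,N$. A root $\ve_j-\ve_i$ gives an edge between $|i|$ and $|j|$, which is a loop if $j=-i$. A connected subgraph with vertex set $a$ is \emph{balanced} if its roots are orthogonal to some $\chi\in\{\pm1\}^a$. Trees are balanced. The elements of $\frac12+\ZZ$ are called \emph{half-odd}.

\begin{lemma}\label{Lem Graph}
{\rm (i)} The roots of a balanced component $a$ generate the lattice $\{v\in\ZZ^a:(\chi,v)=0\}$. Those of an unbalanced component generate $\{v\in\ZZ^a: |v|\ \text{is even}\}$.

{\rm (ii)} Suppose that the roots form a basis of $\RR^N$. Then each component contains exactly one cycle, and this cycle is unbalanced. The coefficient of $\beta_r$ in a vector $v$ is a signed sum of some coordinates of $v$ if $\beta_r$ is not on a cycle. Otherwise it is half of a signed sum of all the coordinates of $v$ in the component of $\beta_r$.
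\end{lemma}

\begin{proof}
After sign changes, the roots of a spanning tree generate the vectors with sum zero. In an unbalanced component there is a further root with sum $\pm2$. This gives (i), and counting edges gives the first assertion of (ii). Deleting $\beta_r$ leaves exactly one tree component. Its sign vector $\chi$, extended by zero, is orthogonal to all the other roots, so the coefficient is $(\chi,v)/(\chi,\beta_r)$. The denominator is $\pm2$ on a cycle and $\pm1$ elsewhere.
\end{proof}

\section{Schedules and saturation: general results}

\subsection{A criterion for occurrence}

A \emph{datum} is a pair $D=(\mu,\wt\mu)$ of vectors in $\RR^N$, together with a colouring of the sites. Some colours may be unused. The datum is \emph{integral} if $\mu,\wt\mu\in\ZZ^N$, and it is then \emph{even} or \emph{odd} according to the parity of $|\mu|+|\wt\mu|$.

We describe a process with \emph{stages} $c=2,\dots,d$, which run one after another. Each stage has its own clock $t\le0$. In stage $c$ the sites of colour at most $c$ are \emph{active}. A set $I$ of active sites is \emph{occupied}, and the other active sites are \emph{empty}. At the start of the stage, $I$ is reset to be the set of sites of colour less than $c$. A \emph{move} $i\to j$ is \emph{available} if $i$ is occupied and $j$ is empty. It replaces $i$ by $j$ in $I$, and its root is $\ve_j-\ve_i$.

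In each stage we make finitely many available moves, at weakly increasing times. Let $\beta_1,\dots,\beta_m$ and $t_1,\dots,t_m$ be the roots and times of the moves of all stages. At any moment put
\begin{gather}\label{For xy}
x=\mu-\sum t_r\beta_r\;,\qquad y=x+t\langle I\rangle\;,
\end{gather}
where the sum is over the moves already made, including those of earlier stages. The \emph{path} $y$ is continuous and has velocity $\langle I\rangle$. At the start of a stage it is at rest where the previous stage ended. We call $y_i$ the \emph{height} of the site $i$. The \emph{gap} of a move $i\to j$ is $y_j-y_i$, taken at the time of the move.

\begin{df}
Such a sequence of moves is a \emph{schedule} for $D$ if all gaps are nonnegative and the endpoint $\mu-\sum_{r=1}^mt_r\beta_r$ lies in ${\mc W}\wt\mu$. It is \emph{integral} if all $t_r$ are integers. Its graph is the graph of $\beta_1,\dots,\beta_m$.
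\end{df}

Relabelling the sites shows that $\mu$ matters only up to the Weyl group of $G$. Each component $a$ of the graph carries a schedule for the datum $D_a$ obtained by restricting $\mu$ and the endpoint to $a$. Conversely, schedules for two data, run side by side, give a schedule for their disjoint union.

\begin{theorem}\label{Theo Model}
For dominant weights $\mu$ and $\wt\mu$, we have $V(\mu)\subset\wt V(\wt\mu)$ if and only if $(\mu,\wt\mu)$ has an integral schedule.
\end{theorem}

\begin{proof}
Restriction in stages reduces the statement to $d=2$. Put $p=p_1$, and let $I_0$ be the set of sites of colour $1$. The vector $e_{I_0}\in\Lambda^{2p}H$ is $G$-invariant, and $v^\mu\in\wt V(\mu)$ is a highest weight vector for $G$.

{\it Sufficiency.} For $y\in\ZZ^N$, let $\widehat P_y\subset GL(H)$ be the parabolic subgroup which sends each $e_i$ into the span of the $e_j$ with $y_j\geq y_i$. Let $X(y,I)$ be the closure of $\CC\widehat P_ye_I$. The multiples of the vectors $\bigwedge_{i\in I}(e_i+\sum_j c_{ij}e_j)$, with $j\notin I$ and $y_j\geq y_i$, are dense in it. Let
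$$
{\mc K}(y,I,M)\subset\wt V(y)\otimes(\Lambda^{2p}H)^{\otimes M}
$$
be the $\wt G$-submodule generated by all $v^y\otimes z^{\otimes M}$ with $z\in X(y,I)$.

Suppose that $J$ is obtained from $I$ by moves with nonnegative gaps at $y$, and put $y'=y+\langle J\rangle$. Then $X(y,J)\subset X(y,I)$. For $i\in J$ and $j\notin J$ we have $y'_i\geq y_i$ and $y'_j\le y_j$, so also $X(y',J)\subset X(y,J)$. Repeated contraction with the symplectic form sends $e_J$ to an extreme vector of $\wt V(\langle J\rangle)$. Hence Theorem \ref{Theo Kumar} gives a $\wt G$-map
$$
\psi:\wt V(y)\otimes\Lambda^{2p}H\longrightarrow\wt V(y')\;,\qquad \psi(v^y\otimes e_J)=v^{y'}\;.
$$
For $z\in X(y',J)$, every weight $\eta$ occurring in $v^y\otimes z$ satisfies $(y',\eta)\geq(y',y')$. The only such weight of $\wt V(y')$ is $y'$. So $\psi(v^y\otimes z)$ is a multiple of $v^{y'}$, and it is nonzero for generic $z$. Consequently
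$$
{\mc K}(y',J,M-1)\subset(\psi\otimes1)\,{\mc K}(y,I,M)\;.
$$

Given an integral schedule with times in $[-M,0]$, apply this to each unit interval. We find that $\wt V(\wt\mu)$ occurs in ${\mc K}(\mu,I_0,M)$. For $i\in I_0$ and $j\notin I_0$, the root vector of $\wt{\mk g}$ of weight $\ve_j-\ve_i$ acts on $e_{I_0}$ by replacing $e_i$ with $e_j$, since $-j\notin I_0$. Thus $\CC(\widehat P_\mu\cap\wt G)e_{I_0}$ is dense in $X(\mu,I_0)$. As $\widehat P_\mu\cap\wt G$ preserves $\CC v^\mu$, the module ${\mc K}(\mu,I_0,M)$ is generated by $v^\mu\otimes e_{I_0}^{\otimes M}$. This is a highest weight vector for $G$ of weight $\mu$, so $\wt V(\wt\mu)$ contains $V(\mu)$.

{\it Necessity.} Choose a $G$-map $\phi:\wt V(\mu)\to\wt V(\wt\mu)$ with $\phi(v^\mu)\neq0$. The Pfaffian is an invariant linear form on $\Lambda^{2p}H$, and its nonvanishing locus in the Grassmannian is $\wt G/G$. So for large $M$ the formula
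$$
F(z)={\rm Pf}(z)^M\,g\phi g^{-1}(v^\mu)\;,\qquad z\in\CC ge_{I_0}\;,\quad g\in\wt G\;,
$$
defines a homogeneous polynomial map of degree $M$ on the cone over the Grassmannian. Choose a total order on $S$ which is reversed by negation and along which $\mu_i$ weakly increases. Then $\wt B=\widehat B\cap\wt G$ is a Borel subgroup for which $\mu$ is dominant. The map $F$ is a $\wt B$-eigenvector of weight $\mu$, and it is nonzero on $X_{I_0}$.

More generally, let $F:X_I\to\wt V(\wt\mu)$ be a nonzero $\wt B$-eigenvector of degree $M\geq1$ and dominant weight $y$. Choose a minimal $X_J\subset X_I$ on which $F$ is nonzero. Then $J$ is obtained from $I$ by moves with nonnegative gaps at $y$. By Pieri's formula $F=e_J^*F'$ on $X_J$, where $F'$ is an eigenvector of degree $M-1$ and weight $y'=y+\langle J\rangle$.

We claim that $y'$ is dominant. Otherwise $(y',\alpha)<0$ for a simple root $\alpha=\ve_k-\ve_l$, where $k$ is immediately above $l$. Writing $[\,\cdot\,]$ for the indicator function of $J$, we get
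$$
([k]-[l])+([-l]-[-k])=(\langle J\rangle,\alpha)<0\;.
$$
Hence $[k]\le[l]$ and $[-l]\le[-k]$. This means that $X_J$ is stable under the minimal parabolic subgroup of $\wt G$ attached to $\alpha$. But then $F'$ is a $\wt B$-eigenvector in a finite dimensional module over that subgroup, which forces $(y',\alpha)\geq0$.

After $M$ steps we reach a highest weight vector of $\wt V(\wt\mu)$. The moves found on the way, made at the times $-M,\dots,-1$, form an integral schedule.
\end{proof}

Dividing the times of a schedule for $(k\mu,k\wt\mu)$ by $k$ gives a schedule for $(\mu,\wt\mu)$. Theorem A is therefore a consequence of Theorem \ref{Theo Model} and the next theorem, whose proof occupies the rest of Part 2.

\begin{theorem}\label{Theo Round}
An even integral datum which has a schedule has an integral schedule.
\end{theorem}

\subsection{Deformations of schedules}

Consider a move $i\to j$ with time $t$, root $\beta$ and gap $g$. Let $I$ and $x$ be taken just before it. Call the move \emph{neutral} if $j\neq-i$ and exactly one of $-i,-j$ is occupied. If the move is not neutral, it changes $I$ into $s_\beta I$.

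We \emph{flip} a neutral move with $g\le0$ as follows.
\begin{itemize}
\item If $-i\in I$, then $(\beta,\langle I\rangle)=0$. Replace the move by $-i\to-j$ at the time $t-g=t-(\beta,x)$.
\item If $-j\in I$, then $(\beta,\langle I\rangle)=-2$. Replace the move by $-j\to-i$ at the time $t+g=(\beta,x)-t$.
\end{itemize}
In both cases apply $s_\beta$ to all later moves, including those of later stages. We flip only if $g=0$, or if $t+|g|<0$ and no other move involves $\pm i,\pm j$ within time $|g|$ of $t$. Substitution in (\ref{For xy}) shows that the new move has gap $-g$, and that afterwards $I$ and $x$ are replaced by their images under $s_\beta$. The other gaps do not change. Between the old and the new time, the two paths differ by a multiple of $\beta$, and both satisfy $|(\beta,y)|\le|g|$. The vertex sets of the components are preserved. If $\mu$ is integral, the vector of times is transformed by an affine automorphism of $\RR^m$ which maps $\ZZ^m$ onto itself.

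\begin{df}
A schedule is \emph{reduced} if

(a) all its times are negative;

(b) simultaneous moves have no site in common;

(c) every move $i\to j$ of gap zero is neutral, and no simultaneous move involves $-i$ or $-j$.
\end{df}

A reduced schedule can be \emph{perturbed}. Change $\mu$ and the times slightly, to $\mu'$ and $t'_r$, and sort the moves by their new times; this is allowed by (b). Then flip the moves whose gaps have become negative; this is allowed by (a) and (c). The result is a schedule for $(\mu',\mu'-\sum t'_r\beta_r)$.

\begin{lemma}\label{Lem Reduce}
A schedule which is not reduced can be replaced by one with fewer moves, whose path is the same at every moment up to ${\mc W}$, and whose roots lie in the span of the old roots. If exactly one move is lost, the other times are kept, and one of the following holds: the lost time is $0$; it equals a remaining time; or the lost move had gap zero, and its time is an integral combination of the remaining times and the coordinates of $\mu$.
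\end{lemma}

\begin{proof}
If (a) fails, delete the last move of the stage concerned. If (b) fails, regard the moves made at that time as a directed graph on the sites. At each site the numbers of incoming and outgoing arrows differ by at most one. Decompose the graph into closed walks and walks from vacated sites to newly occupied sites. Delete the former, and replace each of the latter by one move.

Suppose that (b) holds and (c) fails for $i\to j$. Put this move last among the simultaneous ones. If it is now neutral, flip it; then (b) fails. Otherwise delete it and apply $s_\beta$ to all later moves. In this case $(\beta,\langle I\rangle)=-1$ and $t=(\beta,x)$ if $j\neq-i$, while $t=x_j$ if $j=-i$.
\end{proof}

The function $f=\frac12\|y\|^2$ is convex in each stage: its derivative jumps by the gap at a move, and $f''=\|\langle I\rangle\|^2$ between moves. In a reduced schedule $f'>0$ after the first time $t_0$ at which the stage has a move. Indeed, either one of the gaps at $t_0$ is positive, or by (b) and (c) the velocity becomes nonzero. From then on $\langle I\rangle\neq0$, so $f''\geq1$ and $t_0\geq-\|\wt\mu\|$.

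We may therefore fix $T>\|\wt\mu\|+1$ and consider only schedules with times in $[-T,0]$. Those with at most $m$ moves form a finite union of compact polytopes. Define the \emph{area} of a schedule by
$$
A=\sum_{\rm stages}\int_{-T}^0\|y(t)\|^2\,dt\;.
$$

\begin{lemma}\label{Lem Area}
{\rm (i)} If $D$ has a schedule, then the area attains its maximum over all schedules for $D$ at one with linearly independent roots.

{\rm (ii)} If $D$ is integral and has a schedule with all roots orthogonal to some $\chi\in\{\pm1\}^N$, then $D$ has an integral schedule.
\end{lemma}

\begin{proof}
Maximize the area among schedules with at most $m$ moves. By Lemma \ref{Lem Reduce} we may take the maximizer to be reduced. Let $g_r$ be its gaps, and suppose that $\sum\delta_r\beta_r=0$ with $\delta\neq0$. Perturb the times to $t_r\pm\epsilon\delta_r$, and let $A^\pm$ be the resulting areas. The flips contribute only $O(\epsilon^3)$, so we may ignore them.

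The average of the two paths is $y+\frac12\sum(\epsilon|\delta_r|-|t-t_r|)_+\beta_r$, where the sum is over the current stage. Outside intervals of length $O(\epsilon)$, half their difference is $-\epsilon z$, where $z$ is the sum of the $\delta_r\beta_r$ over the moves already made. Hence
$$
\frac{A^++A^-}{2}-A=\epsilon^2\Big(\sum_r g_r\delta_r^2+\sum_{\rm stages}\int_{-T}^0\|z\|^2dt\Big)+O(\epsilon^3)\;.
$$
Consider the earliest moves with $\delta_r\neq0$. Either one of them has positive gap, or they involve disjoint vertices and $z\neq0$ just after them. So the bracket is positive, contrary to maximality. Thus the roots are independent. Since $D$ has only finitely many schedules with independent roots, (i) follows.

Flips and reductions preserve orthogonality to $\chi$. So in (ii) the same argument gives a schedule with independent roots and balanced components. Its times are integers by Lemma \ref{Lem Graph}(i).
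\end{proof}

\subsection{Properties of a minimal counterexample}

Suppose that Theorem \ref{Theo Round} fails. From now on $D=(\mu,\wt\mu)$ is a counterexample with $N$ minimal.

\begin{lemma}\label{Lem Minimal}
{\rm (i)} Every schedule for $D$ is connected or has exactly two components, both odd. Its roots span $\RR^N$.

{\rm (ii)} A schedule for $D$ with $N$ moves is reduced and has two components. Its times are half-odd on the two cycles and integral elsewhere.

{\rm (iii)} A connected schedule for $D$ with $N+1$ moves has all its times in $\frac12\ZZ$.
\end{lemma}

\begin{proof}
(i) If a proper nonempty union of components were even, so would be its complement, and both would have integral schedules by minimality. This proves the first assertion. If the roots do not span, some component is balanced, hence even, hence the whole graph. Lemma \ref{Lem Area}(ii) excludes this.

(ii) The schedule is reduced because no schedule has fewer moves. Its roots form a basis, and Lemma \ref{Lem Graph}(ii) computes the times. They would all be integers if the graph were connected.

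(iii) By Lemma \ref{Lem Graph}(i), the roots generate the lattice of vectors with even sum. So the vector of times is $t^0+\vartheta\delta$, where $t^0$ is integral and $\delta$ is the primitive integral relation among the roots. Let $\Delta\in(0,\frac12]$ be the distance from $\vartheta$ to $\ZZ$. Choose a connected schedule with $N+1$ moves for which $\Delta$ is minimal, and suppose that $\Delta<\frac12$. Its times are then not all in $\frac12\ZZ$. By (i), (ii) and Lemma \ref{Lem Reduce}, it must be reduced. We can therefore perturb it along $\delta$. Flips do not affect $\Delta$, so one of the two directions decreases $\Delta$, a contradiction. Thus $\Delta=\frac12$ for all such schedules.
\end{proof}

The next lemma is a quantitative version of (iii) for nearby data. Fix $\tau<0$ with $\tau\notin\frac14\ZZ$. A \emph{reading} of a schedule is either the time of a move of gap at least $\frac14$, or one of the numbers $x_i$, $i\in S$, at the time $\tau$ of some stage.

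\begin{lemma}\label{Lem Bound}
Let $D'=(\mu',\wt\mu')$ be a datum with the same colouring, and suppose that $\epsilon=\|\mu'-\mu\|_1+\|\wt\mu'-\wt\mu\|_1$ is sufficiently small. Let $\theta$ be a reading of a connected schedule for $D'$ with $N+1$ moves. If $\theta_0$ is half-odd and $|\theta-\theta_0|\le\frac14$, then $|\theta-\theta_0|\le\epsilon/2$.
\end{lemma}

\begin{proof}
By compactness, for small $\epsilon$ every schedule for $D'$ with at most $N+1$ moves is close to a schedule for $D$ with the same moves. So its roots span $\RR^N$. If it is connected and has $N+1$ moves, its times, gaps and readings are close to $\frac12\ZZ$ by Lemma \ref{Lem Minimal}(iii). The pairs consisting of such a schedule and a reading $\theta$ with $|\theta-\theta_0|\le\frac14$ therefore form a compact set, which is stable under small perturbations that keep $D'$. Choose a pair with $|\theta-\theta_0|$ maximal.

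If the schedule is not reduced, Lemma \ref{Lem Reduce} gives a schedule with $N$ moves in which $\theta$ is still a time or a coordinate of $x$. If it is reduced, maximality shows that $\theta$ does not change when the times vary along the relation among the roots. To compute $\theta$ we may then use this relation formally to make one time zero, and discard the corresponding root. In both cases $\theta$ is determined by a system
$$
\sum t_r\beta_r=\mu'-w\wt\mu'\;,\qquad w\in{\mc W}\;,
$$
whose roots form a basis. It is either one of the $t_r$, or of the form $\mu'_i-\sum_{r\in R}t_r(\beta_r,\ve_i)$ for a subset $R$ of the moves.

The second form reduces to the first. Split the vertex $|i|$ into two vertices joined by a new edge. Give one of them the term $\mu'_i$ and the edges in $R$, and give the other the term $(w\wt\mu')_i$ and the remaining edges. The new roots form a basis of $\RR^{N+1}$, and the coefficient of the new edge is $\pm\theta$.

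By Lemma \ref{Lem Graph}(ii), $\theta$ is thus a signed sum of some coordinates of $\mu'$ and $\wt\mu'$, or half of such a sum. The same expression evaluated at $D$ lies in $\frac12\ZZ$ and within $\epsilon$ of $\theta$, so it equals $\theta_0$. Since $\theta_0$ is half-odd, the factor $\frac12$ is present. Hence $|\theta-\theta_0|\le\epsilon/2$.
\end{proof}

\subsection{Comparing the two components}

By Lemmas \ref{Lem Area} and \ref{Lem Minimal}, we can fix a schedule ${\mc S}$ for $D$ which has maximal area and $N$ moves. We may assume that its endpoint is $\wt\mu$. Let $a,b$ be its components, $N_a,N_b$ their numbers of vertices, and $S_a,S_b$ their sets of sites. Define a vector $n^a$ with three groups of coordinates:
\begin{itemize}
\item for each colour, the number of sites of $S_a$ of that colour;
\item for each colour and each $h\in\ZZ$, the number of sites $i\in S_a$ of that colour with $\mu_i=h$;
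\item for each $h\in\ZZ$, the number of sites $i\in S_a$ with $\wt\mu_i=h$.
\end{itemize}
Define $n^b$ in the same way.

\begin{prop}\label{Prop Count}
We have $(n^a,n^b)=4N_aN_b$.
\end{prop}

\begin{proof}
{\it Step 1: cutting the cycle of $a$.} We choose a place on the cycle, called the \emph{gate}, and a half-odd reading $\theta_0$ of ${\mc S}$.

Case 1: some move $k\to l$ of the cycle has positive gap, necessarily at least $\frac12$. This move is the gate, and $\theta_0$ is its time. Choose $h\in\frac14+\frac12\ZZ$ between the heights of $k$ and $l$, and any $\tau$ as above. No move $k'\to l'$ of $b$ at that time passes the height $h$. Otherwise we could replace the two moves by $k\to l'$ and $k'\to l$, and obtain a connected schedule with $N$ moves.

Case 2: all moves of the cycle have gap zero. Then the cycle is not a loop, and the two cycle moves at a vertex $i$ are not simultaneous. Between them $x_i$ is half-odd. If every vertex of the cycle were at rest between its two moves, these heights would form a nonzero vector orthogonal to the roots of the cycle. This is impossible, since the cycle is unbalanced. So we can choose $i$, a stage, and a time $\tau\notin\frac14\ZZ$ between its two cycle moves, at which $y_i$ has velocity $\pm1$. The gate is the vertex $i$ at this moment, and $\theta_0=x_i(\tau)$.

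No $j\in S_b$ has $y_j(\tau)=y_i(\tau)$. Indeed, since $x\in\frac12\ZZ^N$ and $\tau\notin\frac14\ZZ$, the velocities would agree as well. The reflection in $\ve_i-\ve_j$ would then fix $y$ and $I$. Applying it to all later moves would give a connected schedule with $N$ moves.

In either case, cutting $a$ at the gate leaves a tree. So there is a sign vector $\chi\in\{\pm1\}^a$, extended by zero on $b$, with the following properties. In Case 1 it is constant and orthogonal to all roots except the root $\beta$ of the gate, for which $(\chi,\beta)=\pm2$. In Case 2 its coordinate $\chi_i$ changes sign at the gate, and every root is orthogonal to the current value of $\chi$. Thus $(\chi,x)$ changes only at the gate, where it jumps by $\pm2\theta_0$. There are two choices, $\chi$ and $-\chi$, and we carry out Steps 2 to 4 for each.

{\it Step 2: perturbing $a$.} Let $P=\{i\in S_a:\chi_i=1\}$, and let $P^{\rm in}$ and $P^{\rm fin}$ be its initial and final values. Put
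\begin{gather}\label{For Pert}
\mu'=\mu+\sum_{i\in P^{\rm in}}\epsilon_i\ve_i\;,\qquad
\wt\mu'=\wt\mu-\sum_{i\in P^{\rm fin}}\epsilon'_i\ve_i\;.
\end{gather}
Here the $\epsilon_i,\epsilon_i'$ are positive, have a small sum $\epsilon$, and together with $1$ are linearly independent over $\QQ$. Since the roots form a basis, we can perturb ${\mc S}$ to a schedule ${\mc S}'$ for $D'=(\mu',\wt\mu')$, leaving $b$ unchanged. Whenever a move is flipped, we also apply its reflection to the later values of $\chi$. A flipped root is orthogonal to the current $\chi$, so the properties in Step 1 persist.

By (\ref{For Pert}), the jump of $(\chi,x)$ at the gate has decreased by $\epsilon$. So the reading at the gate differs from $\theta_0$ by exactly $\epsilon/2$.

The times and initial heights of $a$ in ${\mc S}'$ are, together with $1$, linearly independent over $\QQ$. Hence no move of $a$ is simultaneous with a move of $b$. Also, a site of $a$ and a site of $b$ have equal heights only at isolated negative times, at which no move is made.

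Call a root \emph{admissible} at a given moment if it is $\ve_i-\ve_j$ with $i\in P$ and $j\in S_b$. Equivalently, it joins $a$ to $b$ and has scalar product $1$ with $\chi$.

{\it Step 3: four situations which cannot occur in ${\mc S}'$.} In each situation below $\gamma$ is an admissible root. We describe a local change which adds $\sigma\gamma$ to $x$ from that moment on, for small $\sigma>0$.

(a) At the end of a stage, a move with root $\gamma$ is available and has positive gap. Make it at time $-\sigma$.

(b) A move $k\to l$ of one component passes over an active site $u$ of the other, that is, $y_k<y_u<y_l$. Replace it by the moves $k\to u$ and $u\to l$, in the order in which they are available, at times $\sigma$ apart. The piece containing a chosen end $v\in\{k,l\}$ is displaced, and the other piece keeps the old time. This adds $\sigma\gamma$ to $x$, where
$$
\gamma=\ve_u-\ve_v\ \text{ if $u$ is empty}\;,\qquad \gamma=\ve_v-\ve_u\ \text{ if $u$ is occupied}\;.
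$$
Situation (b) is that this $\gamma$ is admissible. If the move is the gate, we take $v=k$ for $y_u<h$ and $v=l$ for $y_u>h$, so that the piece passing $h$ keeps the time.

(c) Two active sites cross: $(\gamma,y)=0$ at a time $t_*$, and $(\gamma,\langle I\rangle)=1$. A move with root $-\gamma$, which is not neutral, is then available. Make it at time $t_*-\sigma$, when its gap is $\sigma$, and apply $s_\gamma$ to all later moves. The pair $(x,I)$ becomes $s_\gamma(x+\sigma\gamma,I)$.

(d) Two active sites cross with $(\gamma,\langle I\rangle)=\pm2$. Two moves with root $\gamma'=\mp\gamma$ are then available. Make them, in either order, at times $t'\le t''$ near $t_*$, with $t'<t_*$, and apply $s_\gamma$ to all later moves. Both have gap $2(t_*-t')$, and $(x,I)$ becomes $s_\gamma(x+(t'+t''-2t_*)\gamma',I)$. Choose $t'+t''$ so that the added vector is $\sigma\gamma$.

Suppose that one of these situations occurs. Write $\gamma=\sum\delta_r\beta_r$ in the roots of ${\mc S}'$, and take $\sigma$ very small. First change the times of ${\mc S}'$ to $t_r+\sigma\delta_r$. This moves the endpoint by $-\sigma\gamma$, and the situation persists. Then make the local change, and flip the neutral moves whose gaps have become negative. The result is a connected schedule for $D'$. Since $(\chi,\gamma)=1$ and the endpoint is restored, the jump at the gate has decreased by a further $\sigma$. So there is a reading $\theta$ with
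\begin{gather}\label{For Excess}
|\theta-\theta_0|=(\epsilon+\sigma)/2\;.
\end{gather}
In (a), (b) and (c) the schedule has $N+1$ moves, contrary to Lemma \ref{Lem Bound}.

In (d) it has $N+2$ moves. Decrease $t'$ and increase $t''$ at the same rate. This changes the path only on $[t',t'']$. Stop when $t''=0$, or when one of the two times reaches the time of another move at one of the two vertices of $\gamma$. In the first case delete the move at time $0$. In the second case, choose the order of the two new moves so that the one concerned shares a site with that other move, and merge these into one move. This is possible because the two new moves together use all four sites. We obtain a connected schedule for $D'$ with $N+1$ moves.

The length $t''-t'$ tends to zero with $\epsilon$ and $\sigma$. Otherwise a limit would be a schedule for $D$ with larger area than ${\mc S}$: on $[t',t'']$ the value $2|t-t_*|$ of $|(\gamma,y)|$ is replaced by $t''-t'$, and the part of $y$ orthogonal to $\gamma$ is unchanged. Also $t_*$ is close to $\frac14\ZZ$. So for small $\epsilon$ the interval $[t',t'']$ misses $\tau$, and the reading (\ref{For Excess}) survives in Case 2. It survives in Case 1 because a merge keeps the time and does not decrease the gap. This contradicts Lemma \ref{Lem Bound} once more.

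{\it Step 4: a quantity which is constant away from the gate.} At a moment of ${\mc S}'$ with no move or crossing, let $\Phi$ be the sum of the following two numbers:
\begin{itemize}
\item the number of admissible roots $\ve_i-\ve_j$ such that either $y_i<y_j$, or $i$ and $j$ have different colours and are not both active;
\item the number of available moves with admissible root and positive gap.
\end{itemize}

A crossing which involves an inactive site does not affect $\Phi$. At a crossing of active sites with admissible root $\gamma$, we have $(\gamma,\langle I\rangle)=-1$ by (c) and (d). Then exactly one move with root $\gamma$ is available, so $\gamma$ contributes $1$ both before and after the crossing.

At the end of a stage the second number is zero by (a). At the start of the next stage, a pair of different colours which has just become active contributes $1$, as it did before: to the first number if $y_i<y_j$, and to the second if $y_i>y_j$. The other pairs have no available moves. So $\Phi$ does not change between stages.

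Consider a move $k\to l$ and an active site $u$ of the other component. If $u$ is empty, the available move $k\to u$ is replaced by $l\to u$. If $u$ is occupied, $u\to l$ is replaced by $u\to k$. Away from the gate, the old and the new root are both admissible or both inadmissible. So $\Phi$ can change only if they are admissible and $y_k<y_u<y_l$. This is excluded by (b).

It remains to look at the gate. In Case 1, let $J$ be the number of empty sites of $b$ above $h$ plus the number of occupied sites of $b$ below $h$. If $(\chi,\beta)=-2$, exactly the new roots are admissible. So $\Phi$ increases by the number of empty sites of $b$ above $y_l$ plus the number of occupied ones below $y_k$. By (b) this equals $J$. If $(\chi,\beta)=2$, exactly the old roots are admissible. So $\Phi$ decreases by the number of empty sites of $b$ above $y_k$ plus the number of occupied ones below $y_l$. By (b) this again equals $J$. By Step 1, $J$ is the same for the two perturbations.

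In Case 2, the sites $i$ and $-i$ exchange their membership in $P$. By Step 1, their comparisons with the sites of $b$ at time $\tau$ are the same as in ${\mc S}$. So in both cases the jumps of $\Phi$ for $\chi$ and for $-\chi$ are opposite.

{\it Step 5: adding the two counts.} By (\ref{For Pert}), at the very beginning a pair $(i,j)\in P^{\rm in}\times S_b$ contributes $1$ if its colours differ or $\mu_i<\mu_j$, and $0$ otherwise. At the very end, a pair in $P^{\rm fin}\times S_b$ contributes $1$ if $\wt\mu_i\le\wt\mu_j$, and $0$ otherwise. Adding the identities for $\chi$ and $-\chi$ gives the following equality, where all pairs lie in $S_a\times S_b$:
$$
\#\{\text{different colours}\}+\#\{\text{same colour},\ \mu_i<\mu_j\}=\#\{\wt\mu_i\le\wt\mu_j\}\;.
$$
Let $E_1,E_2,E_3$ be the contributions of the three groups of coordinates to $(n^a,n^b)$. The involution $(i,j)\mapsto(-i,-j)$ reverses inequalities, so the equality reads
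$$
(4N_aN_b-E_1)+\tfrac12(E_1-E_2)=\tfrac12(4N_aN_b+E_3)\;.
$$
This is $E_1+E_2+E_3=4N_aN_b$.
\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{Lem Dimension}
We have $\|n^a\|\le2N_a$, and likewise $\|n^b\|\le2N_b$.
\end{lemma}

\begin{proof}
In this proof $K$, $\wt K$, $p_c$, $\mu$ and $\wt\mu$ refer to the datum $D_a$. Its schedule has times in $\frac12\ZZ$. So Theorems \ref{Theo Model} and \ref{Theo Moment} give $\xi\in\wt{\mk k}$ in the orbit ${\mc O}_{\wt\mu}$ whose block-diagonal part $\xi_0$ lies in the $K$-orbit ${\mc O}_\mu$.

Suppose that a nonzero $\zeta\in{\mk k}$ commutes with $\xi$, and hence with $\xi_0$. If $\zeta^2$ is not scalar, its eigenspaces split $\HH^{N_a}$ compatibly with $\xi$ and with the blocks. By Theorems \ref{Theo Moment} and \ref{Theo Model}, $D_a$ is then a disjoint union of two data which have schedules. So $D$ has a schedule with at least three components, contrary to Lemma \ref{Lem Minimal}(i). If $\zeta^2$ is scalar, we may assume that $\zeta^2=-1$. Diagonalize $\zeta$ together with $\xi$, and then together with $\xi_0$. The identity ${\rm Re\,tr}(\zeta\xi)={\rm Re\,tr}(\zeta\xi_0)$ becomes $\sum\pm\wt\mu_i=\sum\pm\mu_i$, with sums over the vertices of $a$. This is impossible because $D_a$ is odd.

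Thus the $K$-orbit of $(\xi,-\xi_0)$ in the symplectic manifold ${\mc O}_{\wt\mu}\times{\mc O}_{-\mu}$ has dimension $\dim K$. It lies in the zero fibre of the moment map, so it is isotropic. If $\wt L\subset\wt K$ and $L\subset K$ are the stabilizers of $\wt\mu$ and $\mu$, we obtain
$$
\dim L+\dim\wt L\le\dim\wt K-\dim K=2N_a^2-2\sum_c p_c^2\;.
$$
A nonzero singular value of multiplicity $m$ contributes $m^2$ to the left side and $2m^2$ to $\|n^a\|^2$. The singular value zero, with multiplicity $m$, contributes $2m^2+m$ and $4m^2$ respectively. The first group of coordinates contributes $4\sum p_c^2$ to $\|n^a\|^2$. Hence $\|n^a\|^2\le4N_a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo Round}]
By Proposition \ref{Prop Count} and Lemma \ref{Lem Dimension}, equality holds in the Cauchy-Schwarz inequality for $n^a$ and $n^b$. So these vectors are proportional. Up to relabelling, $D_a$ and $D_b$ are then disjoint unions of $q_a$ and $q_b$ copies of one integral datum $D_0$. Both $q_a$ and $q_b$ are odd, since $D_a$ and $D_b$ are odd.

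The union of two copies of $D_a$ has an integral schedule. To see this, label its sites $(i,\pm)$, $i\in S_a$, with negation $-(i,\pm)=(-i,\mp)$ and initial heights $\mu_i$. For each move $i\to j$ of $a$, make both moves $(i,\pm)\to(j,\pm)$. Then $(i,\pm)$ always has height $y_i$, so this is a schedule. Its roots are orthogonal to the sign vector with $\chi_{(i,\pm)}=\pm1$, and Lemma \ref{Lem Area}(ii) applies.

Take the weights of $D_0$ dominant and $n$ larger than all their coordinates. Under Theorem \ref{Theo Howe}, $D_0$ corresponds to partitions $(\lambda^1,\dots,\lambda^d,\nu)$. Taking $q$ copies of $D_0$ repeats every column $q$ times, and so multiplies these partitions by $q$. We have just seen that $2q_a$ copies have an integral schedule. By Theorems \ref{Theo Model}, \ref{Theo Howe} and \ref{Theo BK}, so do two copies. But $D$ is the union of an even number of copies of $D_0$. So $D$ has an integral schedule, contrary to its choice.
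\end{proof}

This also completes the proof of Theorem A.

\section{Special cases and examples}

\subsection{Diagonal embeddings}

\begin{proof}[Proof of Theorem B]
Define $\mu$ and $\wt\mu$ as in Theorem \ref{Theo Howe}. The number $|\mu|+|\wt\mu|$ is $2nN$ minus the total size of the partitions, so it is even. Condition (i) says that $V(\mu)\subset\wt V(\wt\mu)$. Repeating each part $k$ times multiplies all column lengths by $k$, so (ii) says that $V(k\mu)\subset\wt V(k\wt\mu)$ for some $k$. These are equivalent by Theorem A. Conditions (ii) and (iii) are equivalent by Theorem \ref{Theo Moment}.
\end{proof}

\begin{coro}
Fix $p_1,\dots,p_d$. There is a finite list of homogeneous linear inequalities, in $n$ and the column lengths, with the following property. For every $n$, and all partitions with at most $n$ parts satisfying $\lambda^c_1\le p_c$ and $\nu_1\le\sum p_c$, we have $V_n(\nu)\subset\bigotimes_cV_n(\lambda^c)$ if and only if the total size is even and the inequalities hold.
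\end{coro}

\begin{proof}
Take the inequalities of \cite{BS} or \cite{Re} for the branching cone of $G\subset\wt G$, and substitute the formulae of Theorem \ref{Theo Howe}.
\end{proof}

\begin{ex}
Let $d=2$ and $p_1=p_2=1$. The embedding is $Spin_4\subset Spin_5$, and the classical interlacing rule gives the cone
$$
|\mu_1-\mu_2|\le\wt\mu_1-\wt\mu_2\le\mu_1+\mu_2\le\wt\mu_1+\wt\mu_2\;.
$$
So a diagram $\nu$ with at most two columns occurs in $V_n(\omega_k)\otimes V_n(\omega_l)$ exactly when $\nu_1'+\nu_2'+k+l$ is even and
$$
|k-l|\le\nu'_1-\nu'_2\le2n-k-l\;,\qquad \nu_1'+\nu_2'\le k+l\;.
$$
For $n=k=l=2$ and $\nu=\omega_2$, the inequality involving $n$ fails. On the other hand, $V_2(2\omega_2)\subset V_2(2\omega_2)^{\otimes2}$. This is the standard counterexample to saturation for $Sp_4$, and it is accounted for by a linear inequality in the columns.
\end{ex}

\subsection{The stable range}\label{Sec Stable}

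For large $n$, the multiplicity of $V_n(\nu)$ in $V_n(\lambda^1)\otimes V_n(\lambda^2)$ is the Newell-Littlewood number ${\rm NL}(\lambda^1,\lambda^2,\nu)$, see \cite{KoT}. It is a sum of products of Littlewood-Richardson coefficients, and is unchanged when all three partitions are conjugated. Since $(k\lambda)'=(\lambda')^{[k]}$, Theorem B applied to the conjugate partitions, with $n$ large, recovers the following result.

\begin{coro}{\rm (Min \cite{Min})}
If $\lambda^1,\lambda^2,\nu$ have even total size and ${\rm NL}(k\lambda^1,k\lambda^2,k\nu)>0$ for some $k\geq1$, then ${\rm NL}(\lambda^1,\lambda^2,\nu)>0$.
\end{coro}

\begin{thebibliography}{KM08}

\bibitem[BK]{BK} P. Belkale, S. Kumar, {\it Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups}, J. Algebraic Geom. 19 (2010), 199--242.

\bibitem[BS]{BS} A. Berenstein, R. Sjamaar, {\it Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion}, J. Amer. Math. Soc. 13 (2000), 433--466.

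\bibitem[He]{He} G. J. Heckman, {\it Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. 67 (1982), 333--356.

\bibitem[Ho]{Ho} R. Howe, {\it Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur lectures (1992), Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem[KM06]{KM06} M. Kapovich, J. J. Millson, {\it Structure of the tensor product semigroup}, Asian J. Math. 10 (2006).

\bibitem[KM08]{KM08} M. Kapovich, J. J. Millson, {\it A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008), 405--480.

\bibitem[KT]{KT} A. Knutson, T. Tao, {\it The honeycomb model of $GL_n(\CC)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem[KoT]{KoT} K. Koike, I. Terada, {\it Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra 107 (1987), 466--511.

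\bibitem[Ku]{Ku} S. Kumar, {\it Proof of the Parthasarathy-Ranga Rao-Varadarajan conjecture}, Invent. Math. 93 (1988), 117--130.

\bibitem[Li]{Li} P. Littelmann, {\it A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras}, Invent. Math. 116 (1994), 329--346.

\bibitem[Mi]{Min} J. Min, {\it Proof of the Newell-Littlewood saturation conjecture}, arXiv:2409.00233.

\bibitem[OAI]{OAI} OpenAI, {\it Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.

\bibitem[PR]{PR} B. Pasquier, N. Ressayre, {\it The saturation property for branching rules -- examples}, arXiv:1209.3589.

\bibitem[Re]{Re} N. Ressayre, {\it Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010), 389--441.

\bibitem[Sa]{Sam} S. V. Sam, {\it Symmetric quivers, invariant theory, and saturation theorems for the classical groups}, Adv. Math. 229 (2012), 1104--1135.

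\bibitem[Se]{Se} C. S. Seshadri, {\it Introduction to the theory of standard monomials}, Hindustan Book Agency, 2007.

\bibitem[Ts]{Ts} V. V. Tsanov, {\it Embeddings of semisimple complex Lie groups and cohomological components of modules}, J. Algebra 373 (2013), 1--29.

\end{thebibliography}

\end{document}
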